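\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{natbib}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\est}{\hat{\mathscr{D}}^\pi_n}
\newcommand{\e}{\varepsilon}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
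\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Probabilistic Convergence\\ of Random Mapper Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Bobrowski, Munch and Wang estimate the Reeb cosheaf of a space from a noisy sample by applying mapper to two super-level sets of a kernel density estimate. Their main theorem says that, with probability tending to one, the error in the interleaving distance is at most the resolution of the cover. We give a short, self-contained proof.

We place the two random sets in a single chain of inclusions. On path components, this chain factors the map defining the estimator as a surjection followed by an injection, and so identifies its image. No homology, colimits or constructibility are needed, and the one probabilistic estimate is proved directly. We also deduce the version for Reeb graphs. An example shows that this version needs a condition on the cover, which the usual covers satisfy.
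\end{abstract}

\section{Introduction}

The Reeb graph of a function $f:\X\to\R$ records how the components of its level sets appear, merge and split \citep{Reeb}. The mapper construction \citep{SMC} is a computable substitute, in which level sets are replaced by preimages of the members of a cover $\cU$ of $\R$. In applications $\X$ is unknown and only noisy samples are available. One then asks whether a mapper built from the samples is close to the Reeb graph of $\X$. \citet{BBMW} showed that it is, for samples drawn from a density concentrated near $\X$. The purpose of this paper is to prove their theorem by elementary means.

\para{Convergence of mapper.}
\citet{dSMP} described Reeb graphs as cosheaves and compared them by interleavings. \citet{MW} bounded the interleaving distance between mapper and the Reeb space by the resolution of the cover. Related deterministic bounds appear in \citet{BCM} and \citet{CMNOR}.

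\para{Inference from samples.}
Recovering a topological invariant as the image of a map between two nested approximations is a standard device \citep{CEH,CGOS}. \citet{BMT} applied it to kernel estimates of super-level sets, and \citet{BBMW} build on their work. More recently, interleaving bounds have been obtained for thickenings of a sample \citep{BBS} and for proximity graphs \citep{PCC}. These concern other estimators, and their hypotheses involve deformation retractions, reach or moduli of continuity. We know of no proof of the theorem below other than the original one.

That proof shows that mapper produces constructible cosheaves and bounds its error by a colimit computation. It then compares several auxiliary images in homology and returns from homology to components. It also imports a description of morphisms of constructible cosheaves from \citet{dSMP} and the probabilistic estimate from \citet{BMT}.

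\para{Contributions.}
We prove the following statement, which is Theorem 4.2 of \citet{BBMW}. (We use the numbering of their arXiv version.)

\medskip
\noindent\textbf{Theorem} (Theorem \ref{thm:main}).
\textit{Let $\est$ be the estimator of Section \ref{sec:setup} and $\sR_\X$ the Reeb cosheaf of $\X$. If the density $p$ is $\e$-concentrated on $\X$ for some $\e<\delta_\cU$, then
\[
\lim_{n\to\infty}\Prob\big(d_I(\est,\sR_\X)\le\res_f\cU\big)=1.
\]}

The proof has three steps and relies on no result from the works above.
\begin{itemize}
\item The mapper of $\X$ is interleaved with $\sR_\X$ by inclusions of subsets of $\X$ (Proposition \ref{prop:interleave}). This is the bound of \citet{MW} and \citet{BBMW}, for the only cosheaf to which we need to apply it.
\item If each of the two random sets lies between two prescribed super-level sets of $p$, then the estimator is isomorphic to the mapper of $\X$ (Proposition \ref{prop:image}). This is the main simplification. We pass from members of the cover to their unions at the outset, for deterministic sets only, using the $\pi_0$ case of the familiar local-to-global principle \citep{McCord}. One factorization then suffices, and we never need to know that the estimator is a cosheaf.
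\item The random sets do lie in this position with high probability (Proposition \ref{prop:sample}). This fact is due to \citet{BMT}, as is the plan of combining a tail bound at the sample points with a covering argument. We give a short proof, in which one form of the bound of \citet{Chernoff} handles both tails.
\end{itemize}
The translation to Reeb graphs is Corollary \ref{cor:graph}.

\section{Background}

Throughout, $\X\subset\R^d$ is nonempty and compact and $f:\R^d\to\R$ is continuous. For $Y\subset\R^d$ and $W\subset\R$ we put $Y^W=Y\cap f^{-1}(W)$, and $Y_s$ is the closed $s$-neighborhood of $Y$. The set of path components is denoted by $\pi_0$. Unlabeled maps between such sets are induced by inclusions.

\subsection{Reeb cosheaves and interleavings}

A \emph{pre-cosheaf} is a functor from the nonempty open intervals of $\R$, ordered by inclusion, to sets. The \emph{Reeb cosheaf} of $\X$ is $\sR_\X(I)=\pi_0(\X^I)$. For an open interval $I=(a,b)$ we write $I_s=(a-s,b+s)$.

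\begin{definition}
An \emph{$s$-interleaving} of pre-cosheaves $\sF$ and $\sG$ consists of maps $\sF(I)\to\sG(I_s)$ and $\sG(I)\to\sF(I_s)$, natural in $I$, whose composites are the structure maps $\sF(I)\to\sF(I_{2s})$ and $\sG(I)\to\sG(I_{2s})$. The \emph{interleaving distance} $d_I(\sF,\sG)$ is the infimum of the $s$ for which one exists.
\end{definition}

The distance is unchanged if either pre-cosheaf is replaced by an isomorphic one.

\subsection{Categorified mapper}

Let $\cU$ be a \emph{nice cover} of $\R$, that is, a locally finite cover by open intervals. Let $\cU'$ consist of the members of $\cU$ and their finite intersections. For $t\in\R$ let $W_t\in\cU'$ be the intersection of the members of $\cU$ that contain $t$. The \emph{mapper} of a pre-cosheaf $\sF$ is given by
\[
\cM_\cU(\sF)(I)=\sF(\cI_\cU(I)),\qquad\text{where}\quad \cI_\cU(I)=\bigcup_{t\in I}W_t .
\]
Note that $\cI_\cU(I)$ is an open interval containing $I$. The \emph{resolution} of the cover is
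\[
\rho=\res_f\cU=\max\{\diam V: V\in\cU,\ V\cap f(\X)\neq\emptyset\}.
\]

\begin{proposition}\label{prop:interleave}
$d_I(\cM_\cU(\sR_\X),\sR_\X)\le\rho$.
\end{proposition}

\begin{proof}
We may assume $\rho<\infty$. If $x\in\X$ and $f(x)\in W_t$, then some member of $\cU$ contains both $t$ and $f(x)$, so $|f(x)-t|\le\rho$. Hence
\[
\X^I\subset\X^{\cI_\cU(I)}\subset\X^{I_\rho}\subset\X^{\cI_\cU(I_\rho)}.
\]
Applying $\pi_0$ gives maps $\sR_\X(I)\to\cM_\cU(\sR_\X)(I_\rho)$ and $\cM_\cU(\sR_\X)(I)\to\sR_\X(I_\rho)$. These and the structure maps are all induced by inclusions, so the required diagrams commute.
\end{proof}

\section{Model}

\subsection{Setup}\label{sec:setup}

\begin{definition}
An inclusion $Y\subset Z$ of subsets of $\R^d$ is a \emph{$\cU$-equivalence} if $\pi_0(Y^V)\to\pi_0(Z^V)$ is bijective for every $V\in\cU'$. The \emph{critical value} $\delta_\cU$ is the supremum of the $\delta$ such that $\X\subset\X_s$ is a $\cU$-equivalence for all $s\le\delta$.
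\end{definition}

Since $H_0$ is free on $\pi_0$, it is the same to ask for isomorphisms on $H_0$.

Let $p$ be a probability density on $\R^d$, with super-level sets $D_L=\{p\ge L\}$. It is \emph{$\e$-concentrated} on $\X$ if there is a $\delta>0$ such that
\begin{equation}\label{eq:conc}
\X\subset D_{L_1}\subset\X_\delta\subset D_{L_2}\subset\X_\e
\end{equation}
for all $L_1$ in some open interval and all $L_2$ in another. We fix such $\delta$, $L_1$ and $L_2$. Necessarily $\delta\le\e$.

Let $K:\R^d\to[0,1]$ be a measurable kernel supported in the unit ball, with $K(0)=1$ and $C_K=\int K>0$. Given independent samples $X_1,\dots,X_n$ from $p$ and a bandwidth $r=r(n)$, put
\[
\hat p(x)=\frac1{C_Knr^d}\sum_{j=1}^nK\Big(\frac{x-X_j}{r}\Big),
\qquad
\hat D_L=\bigcup_{i:\ \hat p(X_i)\ge L}B_r(X_i).
\]
The bandwidth and two margins $\e_1,\e_2>0$ are subject to the following standing conditions.
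\begin{enumerate}
\item[(R)] We have $L_1-2\e_1>L_2+2\e_2$, and the inclusions $D_{L_1+2\e_1}\subset D_{L_1}$ and $D_{L_2}\subset D_{L_2-2\e_2}$ are $\cU$-equivalences.
\item[(S)] For $(L,\eta)=(L_1+\e_1,\e_1)$ and for $(L,\eta)=(L_2-\e_2,\e_2)$, we have $\eta<L$ and
\begin{equation}\label{eq:sep}
(D_{L+\eta})_s\subset D_{L+\eta/2},\qquad (D_{L-\eta/2})_s\subset D_{L-\eta}\qquad\text{for some }s>0 .
\end{equation}
\item[(B)] $r\to0$ and $nr^d\ge C\log n$, for a sufficiently large constant $C$.
\end{enumerate}
The estimator is built from the random sets $\bA=\hat D_{L_1+\e_1}\subset\bB=\hat D_{L_2-\e_2}$. It is the pre-cosheaf
\[
\est(I)=\im\big(\pi_0(\bA^{W})\to\pi_0(\bB^{W})\big),\qquad W=\cI_\cU(I).
\]

\begin{remark}
These are the hypotheses of \citet{BBMW}, or consequences of them. Condition (R) follows from their choice of $L_i\pm2\e_i$ within the $H_0$-regularity range of $L_i$. We read that range as taken over all of $\cU'$, and $\delta_\cU$ as the first scale at which equivalence fails, because their Propositions 3.9 and 3.5 use them in this way.

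Condition (S) and the requirement $r\to0$ enter through their Proposition 3.7, which is quoted from the proof of Theorem 3.3 of \citet{BMT}. There it is assumed that $r\to0$, that $\e_i<L_i/2$, that super-level sets at positive levels are bounded, and (Definition 3.2) that the two super-level sets in each inclusion of \eqref{eq:sep} have disjoint boundaries. The compact closure of the smaller set then lies in the interior of the larger, which gives \eqref{eq:sep}. In particular, \eqref{eq:sep} holds whenever $p$ is continuous and vanishes at infinity. Some condition of this kind is unavoidable, since changing $p$ on a null set changes the sets $D_L$ but not the sample.
\end{remark}

\subsection{Approximation by super-level sets}

This subsection is deterministic.

\begin{lemma}\label{lem:glue}
If $Y\subset Z$ is a $\cU$-equivalence and $W$ is a union of members of $\cU'$, then $\pi_0(Y^W)\to\pi_0(Z^W)$ is bijective.
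\end{lemma}

\begin{proof}
Let $V$ and $V'$ range over the members of $\cU'$ contained in $W$. Call $y\in Y^V$ a \emph{foot} of $z\in Z^V$ over $V$ if a path in $Z^V$ joins them. By surjectivity, $z$ has a foot over every $V$ containing $f(z)$. By injectivity, its feet over $V$ lie in one component of $Y^V$. A foot over $V\cap V'$ is a foot over both $V$ and $V'$. So all feet of a point $z\in Z^W$ lie in one component $g(z)$ of $Y^W$.

The ends of a path in $Z^V$ share a foot, and by compactness every path in $Z^W$ is a finite concatenation of such paths. Hence $g$ induces a map $\pi_0(Z^W)\to\pi_0(Y^W)$. It is the required inverse, because each point of $Z^W$ is joined to its feet and each point of $Y^W$ is its own foot.
\end{proof}

\begin{proposition}\label{prop:image}
Suppose that \eqref{eq:conc} holds with $\e<\delta_\cU$, and that
\begin{equation}\label{eq:good}
D_{L_1+2\e_1}\subset\bA\subset D_{L_1},\qquad D_{L_2}\subset\bB\subset D_{L_2-2\e_2}.
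\end{equation}
Then the inclusion $\X\subset\bB$ induces an isomorphism $\cM_\cU(\sR_\X)\cong\est$.
\end{proposition}

\begin{proof}
Fix $I$, put $W=\cI_\cU(I)$, and write $[Y]$ for $\pi_0(Y^W)$. Since $\delta\le\e<\delta_\cU$, the inclusions $\X\subset\X_\delta$ and $\X\subset\X_\e$ are $\cU$-equivalences, and hence so is $\X_\delta\subset\X_\e$. By this, (R) and Lemma \ref{lem:glue}, the four composites
\begin{align*}
&[D_{L_1+2\e_1}]\to[\bA]\to[D_{L_1}], &&[\X_\delta]\to[D_{L_2}]\to[\X_\e],\\
&[\X]\to[D_{L_1}]\to[\X_\delta], &&[D_{L_2}]\to[\bB]\to[D_{L_2-2\e_2}]
\end{align*}
are bijective. So the second map of each composite on the left is surjective, and the first map of each composite on the right is injective. Thus $[\bA]\to[\bB]$ factors as
\[
[\bA]\twoheadrightarrow[D_{L_1}]\twoheadrightarrow[\X_\delta]\hookrightarrow[D_{L_2}]\hookrightarrow[\bB].
\]
Therefore $[\X]\cong[\X_\delta]$ maps bijectively onto the image of $[\bA]$ in $[\bB]$, which is $\est(I)$. The bijection is induced by an inclusion, so it is natural in $I$.
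\end{proof}

\subsection{Point-cloud estimates}

It remains to show that \eqref{eq:good} is likely.

\begin{proposition}\label{prop:sample}
Let $0<\eta<L$ satisfy \eqref{eq:sep}, and suppose that $r\to0$ and $nr^d\to\infty$. There is a constant $c>0$, depending only on $L,\eta,d$ and $C_K$, such that for all large $n$ the inclusions
\[
D_{L+\eta}\subset\hat D_L\subset D_{L-\eta}
\]
hold outside an event of probability at most $2ne^{-cnr^d}$.
\end{proposition}

\begin{proof}
Take $n$ so large that $2r\le s$, and tile $\R^d$ by half-open cubes of diameter $r$. Call $X_i$ \emph{misjudged} if
\begin{enumerate}
\item[(a)] $B_r(X_i)\subset D_{L+\eta/2}$ and $\hat p(X_i)<L$, or
\item[(b)] $B_r(X_i)\cap D_{L-\eta/2}=\emptyset$ and $\hat p(X_i)\ge L$.
\end{enumerate}
Suppose that no sample is misjudged and that every cube meeting $D_{L+\eta}$ contains a sample. Then each $x\in D_{L+\eta}$ lies in some ball $B_r(X_i)$. This ball is contained in $D_{L+\eta/2}$ by \eqref{eq:sep}, so $\hat p(X_i)\ge L$ and $x\in\hat D_L$. Conversely, each ball making up $\hat D_L$ meets $D_{L-\eta/2}$, so it lies in $D_{L-\eta}$ by \eqref{eq:sep}. We now bound the probabilities of the two exceptions, with
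\[
\gamma=\big(\sqrt{L+\eta/3}-\sqrt L\big)^2,\qquad c=\min\{Ld^{-d/2},\,C_K\gamma\}.
\]

\emph{Empty cubes.} A cube meeting $D_{L+\eta}$ lies in $D_{L+\eta/2}$ and has volume $d^{-d/2}r^d$, so it has probability at least $cr^d$. Hence there are at most $1/(cr^d)$ such cubes, which is at most $n$ for large $n$. Each is empty with probability at most $e^{-cnr^d}$.

\emph{Misjudged samples.} Put $m=C_Knr^d$ and condition on $X_i$. Then $S=m\hat p(X_i)$ is a sum of independent $[0,1]$-valued variables, with mean
\[
\mu=1+(n-1)\int_{B_r(X_i)}K\Big(\frac{X_i-y}{r}\Big)p(y)\,dy .
\]
If the ball is as in (a), then $\mu\ge(1-\frac1n)\,m(L+\eta/2)\ge m(L+\eta/3)$ for large $n$. If it is as in (b), then $\mu\le1+m(L-\eta/2)\le m(L-\eta/3)$ for large $n$. Put $t=mL$ and $u=\sqrt{t/\mu}$. In either case $(\sqrt t-\sqrt\mu)^2\ge\gamma m$, by concavity of the square root, and $X_i$ can be misjudged only if $u^S\ge u^t$.

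Since $u^v\le1+(u-1)v$ for $v\in[0,1]$, independence gives $\mathbb{E}u^S\le e^{\mu(u-1)}$. By Markov's inequality and $\log u\ge1-1/u$,
\[
\Prob(u^S\ge u^t\mid X_i)\le e^{\mu(u-1)-t\log u}\le e^{-(\sqrt t-\sqrt\mu)^2}\le e^{-cnr^d}.
\]
A union bound over the cubes and the $n$ samples finishes the proof.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
In the setting of Section \ref{sec:setup}, let $p$ be $\e$-concentrated on $\X$ for some $\e<\delta_\cU$. There is a constant $c>0$, depending only on $L_1,L_2,\e_1,\e_2,d$ and $C_K$, such that for all large $n$,
\[
\est\cong\cM_\cU(\sR_\X)\qquad\text{and}\qquad d_I(\est,\sR_\X)\le\res_f\cU
\]
outside an event of probability at most $4ne^{-cnr^d}$. In particular, if $C>1/c$ in \textup{(B)}, then
\[
\lim_{n\to\infty}\Prob\big(d_I(\est,\sR_\X)\le\res_f\cU\big)=1.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:sample} to the two pairs in (S), and let $c$ be the smaller constant. Then \eqref{eq:good} holds outside an event of probability at most $4ne^{-cnr^d}\le4n^{1-cC}$. When it holds, Proposition \ref{prop:image} gives the isomorphism and Proposition \ref{prop:interleave} gives the bound.
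\end{proof}

This completes the proof of the main theorem. The rest of the section restates it for graphs, using the following dictionary from \citet[Sections 3 and 4]{dSMP}. A \emph{cosheaf} is a pre-cosheaf whose value on an interval is glued, as a colimit, from its values on any cover by intervals and on their intersections. It is \emph{constructible} if its values are finite and there is a finite set $\Sigma\subset\R$ with two properties: an inclusion $I\subset I'$ induces a bijection whenever $I\cap\Sigma=I'\cap\Sigma$, and the value on $I$ is empty whenever $I$ misses $[\min\Sigma,\max\Sigma]$.
\begin{enumerate}
\item[(i)] For every continuous $g:T\to\R$, the functor $I\mapsto\pi_0(g^{-1}(I))$ is a cosheaf. It is constructible if $(T,g)$ is a constructible $\R$-space.
\item[(ii)] The display locale $\cD$ is an equivalence from constructible cosheaves to $\R$-graphs. It takes $d_I$ to the Reeb distance $d_R$, and for constructible $(\X,f)$ it takes $\sR_\X$ to the Reeb graph $\cR(\X,f)$.
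\end{enumerate}
The display locale $\cD(\est)$ is the \emph{enhanced mapper graph} of the sample.

\begin{corollary}\label{cor:graph}
In Theorem \ref{thm:main}, suppose also that $(\X,f)$ is constructible and $\rho<\infty$. If $\cM_\cU(\sR_\X)$ is a cosheaf, which is the case whenever no member of $\cU$ contains another, then
\[
\lim_{n\to\infty}\Prob\big(d_R(\cD(\est),\cR(\X,f))\le\res_f\cU\big)=1.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and (ii), it suffices to show that $\cM_\cU(\sR_\X)$ is a constructible cosheaf. Put
\[
Z_y=\{t:y\in W_t\}=\R\setminus\bigcup\{V\in\cU:y\notin V\},
\]
so that $y\in\cI_\cU(I)$ exactly when $I$ meets $Z_y$.

\emph{Constructibility.} The values are finite by (i). Let $\Sigma$ be the finite set of endpoints of members of $\cU$ that lie within $\rho$ of $f(\X)$. For $y\in f(\X)$ the closed set $Z_y$ lies in $[y-\rho,y+\rho]$, so its boundary lies in $\Sigma$ and $Z_y\subset[\min\Sigma,\max\Sigma]$. An interval that meets $Z_y$ either lies in it or contains one of its boundary points. So if $I\subset I'$ and $I\cap\Sigma=I'\cap\Sigma$, then $I$ meets $Z_y$ whenever $I'$ does. Hence $\X^{\cI_\cU(I)}=\X^{\cI_\cU(I')}$.

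\emph{The cosheaf property.} Suppose that no member of $\cU$ contains another. Then each $Z_y$ is an interval. Otherwise some $V\in\cU$ with $y\notin V$ lies between two points of $Z_y$. One of these points is on the opposite side of $V$ from $y$, and a member of $\cU$ containing it contains $y$, and so properly contains $V$.

Now let $T=\{(x,t)\in\X\times\R:f(x)\in W_t\}$ and $g(x,t)=t$. The fibers of the projection $g^{-1}(I)\to\X^{\cI_\cU(I)}$ are nonempty intervals. The projection has the section $x\mapsto(x,t)$ over each of the open sets $\X^{W_t}$, $t\in I$, and these cover its target. So any path lifts in finitely many pieces, which can be joined within fibers. The projection is therefore bijective on $\pi_0$, naturally in $I$, and (i) applies.
\end{proof}

Proposition 2.23 and Corollary 4.3 of \citet{BBMW} assert the cosheaf property and the bound on $d_R$ without any condition on nesting. Both can fail for nested intervals, although Theorem \ref{thm:main} holds for every nice cover.

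\begin{example}
Let $\X=\{2\}\subset\R$, $f(x)=x$ and $p(x)=\max\{0,2-4|x-2|\}$, and let
\[
\cU=\{(-\infty,1),\ (0,10),\ (4,5),\ (9,\infty)\}.
\]
Then $\delta_\cU=1$, $\rho=10$, and $p$ is $\frac12$-concentrated on $\X$. The set $\cM_\cU(\sR_\X)(I)$ is a point if $I$ meets $Z_2=[1,4]\cup[5,9]$, and is empty otherwise. Gluing its values on $(3,5)$ and $(4,6)$ gives two points, while its value on $(3,6)$ is one point, so it is not a cosheaf. Its display locale is $Z_2$. This is disconnected, and so is at infinite Reeb distance from the one-point Reeb graph. By Theorem \ref{thm:main}, the same is true of $\cD(\est)$ with probability tending to one.
\end{example}

\section{Discussion}

The short proof makes it easy to see where each hypothesis is used. We note two consequences.

\para{Small margins.}
Suppose that $\e_1$ and $\e_2$ are so small that \eqref{eq:conc} also holds at the levels $L_1+2\e_1$ and $L_2-2\e_2$. Then \eqref{eq:good} gives $\X\subset\bA\subset\X_\delta\subset\bB\subset\X_\e$, which already yields the factorization $[\bA]\twoheadrightarrow[\X_\delta]\hookrightarrow[\bB]$. In this case the two equivalences in (R) are unnecessary, and so is the tameness of $p$ that \citet{BBMW} assume in order to obtain them.

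\para{Multivariate functions.}
The proof of Theorem \ref{thm:main} uses neither the order of $\R$ nor the connectedness of intervals. It applies unchanged to a continuous map $f:\R^d\to\R^k$ and a locally finite open cover of $\R^k$, with pre-cosheaves indexed by open sets and $I_s$ the open $s$-neighborhood of $I$. This gives the pre-cosheaf form of the multidimensional extension proposed by \citet{BBMW}. We do not address its geometric realization.

\end{document}
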